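\documentclass[11pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ex}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbf{Pr}\left[#1\right]}

\title{Near-Optimal Prophet Inequalities for MPH-$k$ Auctions\\ and the Limit of Static Item Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study prophet inequalities for MPH-$k$ combinatorial auctions. The best known competitive ratio is $\alpha_k = 2k+2\sqrt{k(k-1)}-1 \approx 4k-2$, attained by static and anonymous item prices. We improve the ratio to $ek$ for every $k\ge 2$, using dynamic bundle prices. We also show that no online algorithm beats $k^k/(k-1)^{k-1} > ek-1.6$. This determines the optimal ratio up to an additive constant.

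The change of mechanism is necessary: for every $k \ge 50$, we prove that $\alpha_k$ is exactly the best ratio that static and anonymous item prices can guarantee.
\end{abstract}

\section{Introduction}

A prophet inequality compares an online allocation with the best allocation in hindsight. Such statements go back to Krengel and Sucheston \cite{KS77}. They entered mechanism design through \cite{HKS07,CHMS10}, since an online algorithm that only posts prices is also a truthful mechanism. For combinatorial auctions with XOS valuations, the situation is settled: static and anonymous item prices are $2$-competitive \cite{FGL15}, and no online algorithm does better.

Less is known once items are complements. For MPH-$k$ valuations, Feldman, Gravin and Lucier \cite{FGL15} obtained an $O(k)$ guarantee, and D\"utting et al.\ \cite{DFKL17} obtained $4k-2$. Using LP duality, Braun and Kesselheim \cite{BK22} showed that for every $k\geq 2$ and every MPH-$k$ instance there are static and anonymous item prices with competitive ratio
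\[ \alpha_k := 2k+2\sqrt{k(k-1)}-1 . \]
To our knowledge, this is still the best bound for any online algorithm. Kroll and Reiffenh\"auser \cite{KR26} recently extended a $4k$ guarantee to agents with budgets. If no agent wants more than $k$ items, then item prices achieve $k+1$, and this is tight for item prices \cite{CCFPW22}. The ratio $k+1$ is also attainable for $k$-matchoids \cite{MNV26}. Against general online algorithms, the lower bounds we are aware of are of order $k/\log k$ \cite{MSV23,FPT26}. One might therefore hope for $k+1$ for MPH-$k$ valuations as well. We ask:

\begin{center}
\emph{How much do complementarities cost online, and how much of this is due to static item prices?}
\end{center}

Our contribution has three parts. First, we give an $ek$-competitive algorithm (Theorem~\ref{thm:upper}), which improves on $\alpha_k$ for every $k \geq 2$. Each agent samples her bundle in the offline optimum and requests a random part of it. A single coin decides on all her items, and an item is requested more readily the more demand it has already faced. The algorithm can be implemented by dynamic bundle prices. Second, we show that every online algorithm has ratio at least $k^k/(k-1)^{k-1}$ (Theorem~\ref{thm:lower}). So the optimal ratio lies between $ek-1.6$ and $ek$. In particular, $k+1$ is impossible for every $k \geq 2$. Third, we show that for $k\ge 50$ static and anonymous item prices cannot guarantee any ratio below $\alpha_k$ (Theorem~\ref{thm:static}). In this range the bound of \cite{BK22} is exactly optimal for its class of mechanisms, and that class loses a factor tending to $4/e$ against the best online algorithm.

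Several ingredients come from previous work. Rounding a sampled optimum with acceptance probabilities that grow over time is standard in online contention resolution, see e.g.\ Alaei \cite{Alaei14}. The constant $e$ arises in a similar way in the $e(k+1)$ bound of Feldman, Svensson and Zenklusen \cite{FSZ16} for $k$ matroids. The difference here is that an agent's hyperedges overlap, and she takes items even when some of her hyperedges are already destroyed. Turning an online algorithm into dynamic bundle prices is a known step \cite{CC23,BHKKO24}. The instance for Theorem~\ref{thm:lower} shares its layered pools of items with the instance in \cite{FPT26}. The instance for Theorem~\ref{thm:static} makes actual agents play a worst-case solution of the dual program in \cite{BK22}.

We do not close the additive gap between Theorems~\ref{thm:upper} and~\ref{thm:lower}, and we do not determine the exact ratio of static item prices for $2\le k\le 49$.

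\section{Notation and Preliminaries}

A finite set $M$ of items is offered to agents $1,\dots,n$, who arrive in this order. The valuations $v_i:2^M\to\mathbb{R}_{\ge0}$ are monotone, bounded and satisfy $v_i(\emptyset)=0$. They are drawn independently from known distributions. An online algorithm sees $v_i$ when agent $i$ arrives and irrevocably gives her a bundle of unsold items. We write $\OPT_i(\mathbf v)$ for her bundle in a fixed welfare-maximizing allocation for the profile $\mathbf v$, and $\OPT$ for the optimal welfare. An algorithm is \emph{$\alpha$-competitive} if its expected welfare is at least $\Ex{\OPT}/\alpha$.

In a posted-price mechanism, each agent buys a bundle of unsold items that maximizes value minus price. \emph{Static and anonymous item prices} charge $\sum_{j\in A}p_j$ for a bundle $A$, where $\mathbf p\ge 0$ is fixed in advance. \emph{Dynamic bundle prices} may depend on the bundle, the agent and the set of unsold items. Our results hold for any tie-breaking rule that does not look into the future. For $Y \neq \emptyset$, we write $[A:Y]:=|A\cap Y|/|Y|$.

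\paragraph{Valuation Functions.} We use the hierarchy of Feige et al.\ \cite{FFIILS15}.

\begin{definition}
A function $v$ is \emph{PH-$k$} if $v(A)=\sum_{X\subseteq A}w(X)$ for weights $w(X)\ge0$ that vanish unless $1\le |X|\le k$. It is \emph{MPH-$k$} if it is a pointwise maximum of PH-$k$ functions.
\end{definition}

Thus, for an MPH-$k$ function $v_i$ and a set $S$, there are such weights $w_i^S$ with $v_i(A)\ge\sum_{X\subseteq A}w_i^S(X)$ for all $A$ and equality for $A=S$. For the lower bounds, note that a polynomial in expressions $[A:Y]$ is a PH-$k$ function of $A$ if it has degree at most $k$, non-negative coefficients and no constant term.

\section{General Framework}\label{sec:framework}

We first describe a family of algorithms and reduce their analysis to a statement about single hyperedges.

\subsection{Request Rules and their Prices}

When agent $i$ arrives, we draw a fresh sample $\mathbf v'_{-i}$ of the other valuations and set $S_i:=\OPT_i(v_i,\mathbf v'_{-i})$. The pairs $(v_i,S_i)$ are independent across agents, and $\sum_i\Ex{v_i(S_i)}=\Ex{\OPT}$. The \emph{loads} $x_{ij}:=\Prob{j\in S_i}$ satisfy $\sum_i x_{ij}\le1$ for every item $j$.

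A \emph{request rule} is specified by numbers $\beta_{ij}\in(0,1)$. Agent $i$ draws a single uniform $\xi_i\in[0,1]$, requests
\[ Q_i:=\{j\in S_i:\ \xi_i\le\beta_{ij}\}, \]
and receives all unsold items of $Q_i$. We say that a set $X$ \emph{survives until $i$} if it is disjoint from $Q_1,\dots,Q_{i-1}$.

\begin{lemma}\label{lem:framework}
Let the valuations be MPH-$k$. Suppose that for every agent $i$ and every $X\subseteq M$ with $1\le|X|\le k$,
\begin{equation}\label{eq:goal}
\min_{j\in X}\beta_{ij}\cdot\Prob{X\text{ survives until }i}\ \ge\ \frac1\alpha .
\end{equation}
Then the request rule is $\alpha$-competitive, and so is a posted-price mechanism with dynamic bundle prices.
\end{lemma}

The proof uses standard arguments and is given in Appendix~\ref{app:framework}.

\subsection{Understanding Survival}

A union bound over the items of $X$ would lead to a ratio of about $4k$ again. The independence of the agents gives a product bound instead, which is the key property of request rules.

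\begin{lemma}\label{lem:survival}
Let $a_{ij}:=\prod_{i'<i}(1-\beta_{i'j})^{x_{i'j}}$. Every set $X$ survives until $i$ with probability at least $\prod_{j\in X}a_{ij}$.
\end{lemma}

\begin{proof}
Fix $i'<i$. Given $S_{i'}$, the request $Q_{i'}$ misses $X$ with probability $\min_{j\in X\cap S_{i'}}(1-\beta_{i'j})$, where the empty minimum is $1$. This minimum is at least the product of its terms. By Jensen's inequality,
\[
\Prob{Q_{i'}\cap X=\emptyset}\ \ge\ \Ex{\exp\Big(\sum_{j\in X}\mathbf 1_{j\in S_{i'}}\ln(1-\beta_{i'j})\Big)}\ \ge\ \prod_{j\in X}(1-\beta_{i'j})^{x_{i'j}} .
\]
The requests are independent, so we can multiply over $i'<i$.
\end{proof}

\section{Deriving the Competitive Ratios}

We state the three results first and prove them in the subsections that follow.

\begin{theorem}\label{thm:upper}
For MPH-$k$ valuations with $k\ge2$, there is an $ek$-competitive online algorithm. The same ratio is attained by a posted-price mechanism with dynamic bundle prices.
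\end{theorem}

We have $4k-3<\alpha_k<4k-2$. Hence $ek<\alpha_k$ for $k\ge3$, and for $k=2$ the ratio drops from $5.83$ to $5.44$.

\begin{theorem}\label{thm:lower}
For every $k\ge2$ and $\alpha<k^k/(k-1)^{k-1}$, there is an instance with PH-$k$ valuations on which no online algorithm is $\alpha$-competitive.
\end{theorem}

Since $(1+\frac1{k-1})^{k-1/2}>e$, this bound exceeds $e\sqrt{k(k-1)}>ek-1.6$.

\begin{theorem}\label{thm:static}
For every $k\ge50$ and $\alpha<\alpha_k$, there is an instance with PH-$k$ valuations and a fixed, known arrival order on which no static and anonymous item prices are $\alpha$-competitive.
\end{theorem}

\subsection{The Ratio $ek$}

As a warm-up, take $\beta_{ij}=\frac1{k+1}$ for all $i$ and $j$. Then $a_{ij}\ge\frac k{k+1}$, and Lemmas~\ref{lem:framework} and~\ref{lem:survival} already give the ratio $(k+1)^{k+1}/k^k$. To do better, we keep the product $\beta_{ij}a_{ij}$ constant. Let $b:=\frac1ke^{-1/k}$ and define
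\[ \beta_{1j}:=b,\qquad \beta_{i+1,j}:=\beta_{ij}\,(1-\beta_{ij})^{-x_{ij}} . \]

\begin{claim}\label{claim:beta}
For $k\ge2$, we have $\beta_{ij}\le1/k$ for all $i$ and $j$.
\end{claim}

\begin{proof}
Let $g(\beta):=-1/\ln(1-\beta)$, a decreasing function on $(0,1)$. We first show that
\begin{equation}\label{eq:g}
g(\beta)\ \ge\ \frac1\beta-\frac12-\frac\beta6\qquad\text{for }0<\beta\le\tfrac12 .
\end{equation}
We expand $-\ln(1-\beta)\,(1-\frac\beta2-\frac{\beta^2}6)=\beta-\frac{\beta^3}{12}+\sum_{s\ge5}c_s\beta^s$, where $c_s=\frac1s-\frac1{2(s-1)}-\frac1{6(s-2)}\le\frac1{3s}\le\frac1{15}$. Since $\sum_{s\ge5}\beta^s\le\beta^3/2$, the right-hand side is at most $\beta$. This gives \eqref{eq:g}.

Now write $h=1/k$, fix $j$, and suppose that $i$ is minimal with $\beta_{i+1,j}>h$. The intervals $[\ln\beta_{i'j},\ln\beta_{i'+1,j}]$ for $i'\le i$ cover $[\ln b,\ln h]$ and have lengths $x_{i'j}/g(\beta_{i'j})$. As $g$ is decreasing,
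\[
1\ \ge\ \sum_{i'\le i}x_{i'j}\ \ge\ \int_{\ln b}^{\ln h}g(e^s)\,ds\ \ge\ \int_{\ln b}^{\ln h}\Big(e^{-s}-\frac12-\frac h6\Big)ds\ =\ \frac{e^h-1}{h}-\frac h2-\frac{h^2}6\ >\ 1,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By construction $\beta_{ij}a_{ij}=b$, so Claim~\ref{claim:beta} gives $a_{ij}\ge e^{-1/k}$. Let $1\le|X|\le k$, and let $j^*\in X$ minimize $\beta_{ij}$. By Lemma~\ref{lem:survival}, the left-hand side of \eqref{eq:goal} is at least
\[
\beta_{ij^*}a_{ij^*}\prod_{j\in X\setminus\{j^*\}}a_{ij}\ \ge\ b\,e^{-(k-1)/k}\ =\ \frac1{ek}.
\]
Lemma~\ref{lem:framework} completes the proof.
\end{proof}

\subsection{Arbitrary Online Algorithms}

In the next instance, every agent wants her own pool of items together with a small random sample from the earlier pools. Offline, these demands hardly conflict. Online, a pool has to be divided before the later samples are known.

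\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take disjoint pools $M_1,\dots,M_n$ of $K^2$ items each. Let $v_1(A)=[A:M_1]$. Agent $t\ge2$ draws a uniformly random $K$-element set $Y_t\subseteq M_1\cup\dots\cup M_{t-1}$ and has the PH-$k$ valuation
\[ v_t(A)=\frac1t\,[A:M_t]\,[A:Y_t]^{k-1}. \]
Let $H_n=\sum_{t\le n}1/t$. We fix $n$ and let $K\to\infty$.

\emph{Offline.} Give agent $t$ all items of $M_t\cup Y_t$ that lie in no later sample, where $Y_1=\emptyset$. These bundles are disjoint. Each item lies in a later sample with probability at most $n/K$. Hence $\Ex{\OPT}\ge H_n-o(1)$.

\emph{Online.} Let $y_t$ be the fraction of $M_t$ given to agent $t$, and put $\bar y_t=\frac1t\sum_{s\le t}y_s$ and $\bar y_0=0$. The sample $Y_t$ is independent of the past. Given the past, its unsold fraction therefore has mean at most $1-\bar y_{t-1}$ and standard deviation at most $K^{-1/2}$. Using $y_t=\bar y_{t-1}+t(\bar y_t-\bar y_{t-1})$, the expected welfare is at most $o(1)$ plus the expectation of
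\[
\sum_t\frac{y_t}t(1-\bar y_{t-1})^{k-1}=\sum_t\frac1t\,\bar y_{t-1}(1-\bar y_{t-1})^{k-1}+\sum_t(\bar y_t-\bar y_{t-1})(1-\bar y_{t-1})^{k-1}.
\]
The first sum on the right is at most $H_n\cdot(k-1)^{k-1}/k^k$. For the second, let $G(y)=(1-(1-y)^k)/k$. Then $G'(y)=(1-y)^{k-1}$ and $|G''|\le k-1$ on $[0,1]$. Since $|\bar y_t-\bar y_{t-1}|\le1/t$, Taylor's theorem bounds the second sum by $G(\bar y_n)+\frac{k-1}2\sum_tt^{-2}\le k$. The theorem follows by choosing first $n$ and then $K$ large.
\end{proof}

\subsection{Static and Anonymous Item Prices}

We now prove Theorem~\ref{thm:static}. Let $k\ge50$ and $c:=1/\alpha_k=2k-1-2\sqrt{k(k-1)}$. For $x\in[0,1]$, the AM-GM inequality gives
\begin{equation}\label{eq:c}
\frac{x(1-x)}{k-x}=2k-1-(k-x)-\frac{k(k-1)}{k-x}\ \le\ c .
\end{equation}

This inequality explains the construction. The items form $k$ equal parts, and the last agent's value is essentially the product of the fractions she receives from the parts. Suppose that each part has total price $\pi$, spread evenly. Once a fraction $x$ of one part is sold, her utility for the rest is $(1-x)-\pi(k-x)$. This vanishes at $\pi=(1-x)/(k-x)$, where the sold items cost $\pi x\le c$. We therefore need earlier agents who make such a purchase \emph{whatever the prices are}, who gain almost nothing from it, and who do not make it twice.

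\paragraph{The Instance.}
Let $d:=k-7$ and $\rho:=d/k\ge0.86$. For $r\in[0,1]^k$, define
\[ D(r):=\binom kd^{-1}\sum_{I\subseteq\{1,\dots,k\},\,|I|=d}\ \prod_{\ell\in I}r_\ell . \]
This polynomial is monotone and satisfies
\begin{equation}\label{eq:D}
D(r)\ge\Big(\prod_\ell r_\ell\Big)^{d/k}\qquad\text{and}\qquad D(r-a\mathbf e_\ell)\le(1-\rho a)\,D(r)\quad\text{for }0\le a\le r_\ell .
\end{equation}
The first inequality is AM-GM. For the second, write $D(r)=\rho r_\ell E_{d-1}+(1-\rho)E_d$, where $E_s$ is the average product of $s$ of the other coordinates. As $E_d\le E_{d-1}$, the slope $\rho E_{d-1}$ is at least $\rho D(r)$.

Fix a small $\delta>0$ such that $1/\delta$ is an integer. There are $n=k+k/\delta+\delta^{-3}+1$ agents. The items form parts $M_1,\dots,M_k$ of size $N=K^{2n+1}$. Constants in $O(\cdot)$ depend only on $k$. The notation $o(1)$ refers to $K\to\infty$ with $k$ and $\delta$ fixed, uniformly over all price vectors.

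A \emph{region of density $x$} in $M_\ell$ is a uniformly random subset of size $\lceil xN\rceil$. A \emph{probe} $(\ell,\pi,x,q)$ at position $t$ is an agent who independently draws a region $Z$ of density $x$ in $M_\ell$ and, for each $h = 1,\dots,k$, a uniformly random \emph{sensor} $Y_h\subseteq M_h$ of size $K^{2t}$. Her valuation is
\[ v(A)=\pi x\,[A:Z]^q\cdot D\big([A:Y_1],\dots,[A:Y_k]\big). \]
We call the last factor the \emph{sensor factor}. The agents arrive in four groups.
\begin{enumerate}
\item \emph{Cleaners.} For $\ell=1,\dots,k$, a probe $(\ell,\rho c,1,1)$.
\item \emph{Blockers.} Let $\pi_s:=\rho c+s\delta(3-\rho)c$. For $s=1,\dots,1/\delta$, and within each $s$ for $\ell=1,\dots,k$, a probe $(\ell,\pi_s,\min\{1,c/\pi_s\},6)$. Her \emph{level} $\pi_s$ is at most $3c$, so her density is at least $1/3$.
\item \emph{Copies.} There are $\delta^{-3}$ agents who each draw a region $Z_\ell$ of density $\delta$ in every part and have $v(A)=\delta\prod_\ell[A:Z_\ell]$.
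\item \emph{The last agent,} with $v(A)=(1-\delta)\prod_\ell[A:M_\ell]$.
\end{enumerate}
All valuations are PH-$k$ and at most $1$, and $\OPT\ge1-\delta$.

\paragraph{The State.}
Fix any price vector. Call an item \emph{cheap} if its price is at most $1/N$. At a given time, a number $u \ge 0$ is \emph{admissible} for part $\ell$ if $M_\ell$ has at least $uN$ unsold cheap items. Let $F_\ell(u)$ be the total price of the cheapest $uN$ of them, interpolated linearly. The function $F_\ell$ is non-decreasing and $1$-Lipschitz. Over time, it can only grow and its domain can only shrink. Consequently
\[ U:=\max_{u\text{ admissible}}\ \Big(\prod_\ell u_\ell-\sum_\ell F_\ell(u_\ell)\Big) \]
never increases.

Let $r^t_\ell$ be the fraction of $M_\ell$ that is unsold after agent $t$ and priced at most $K^{-2t-1}$. Put $D_t:=D(r^t)$, so that $1\ge D_0\ge D_1\ge\cdots$. Unsold cheap items are always counted in $r^t$. By \eqref{eq:D}, every vector $u$ that is admissible after agent $t$ satisfies
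\begin{equation}\label{eq:Dw}
D_t\ \ge\ w^{d/k}\ \ge\ w,\qquad\text{where }w=\prod_\ell u_\ell .
\end{equation}

The next lemma says that regions and sensors are representative. Its proof is in Appendix~\ref{app:sampling}.

\begin{lemma}\label{lem:sampling}
With probability $1-o(1)$, the following statements hold for every agent $t$, up to additive errors $o(1)$ in all fractions, values and prices. Suppose she has a region of density $x$ in $M_\ell$ and buys a fraction $z$ of it, and let $F_\ell$ refer to the time of her arrival.
\begin{enumerate}
\item[(a)] She could buy any admissible fraction $u$ of the region for $xF_\ell(u)$. The fraction $z$ is admissible and costs at least $xF_\ell(z)$.
\item[(b)] Every number that is admissible for part $\ell$ after her purchase has the form $u-x\min\{u,z\}$ for a previously admissible $u$. Its new cost is at least $F_\ell(u)-xF_\ell(\min\{u,z\})$.
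\item[(c)] If she is a probe, the sensor factor of her bundle is at most $D_{t-1}$. She can raise the sensor factor of any bundle to at least $D_t$ by adding items of total price $o(1)$. Moreover, $D_t\le(1-\rho xz)D_{t-1}$.
\end{enumerate}
\end{lemma}

We assume this event from now on. The number of agents does not depend on $K$, so the errors add up to $o(1)$. The theorem will follow from two lemmas, in which $W$ denotes the total welfare of the probes and $U^*$ denotes the value of $U$ after the last probe.

\begin{lemma}\label{lem:probes}
We have $W+U^*/(k-1)\le c+O(\delta)$.
\end{lemma}

\begin{lemma}\label{lem:copies}
The copies and the last agent together obtain welfare at most $U^*/(k-1)+O(\delta)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:probes}]
\emph{Cleaners.} By Lemma~\ref{lem:sampling}(c), cleaner $t$ obtains at most $\rho czD_{t-1}+o(1)\le c(D_{t-1}-D_t)+o(1)$. So the cleaners obtain at most $c(1-D_k)+o(1)$ in total.

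Cleaner $t$ could have added to her bundle a further fraction $u$ of her part, taken from the items she left, together with the sensor items from (c). This would have raised her value by at least $\rho cuD_t-o(1)$. As she did not do so, after any agent $t\ge k$ we have, for all $\ell$ and all admissible $u$,
\begin{equation}\label{eq:floor}
F_\ell(u)\ \ge\ \rho c\,D_t\,u-o(1).
\end{equation}

\emph{Blockers.} Call a blocker \emph{negligible} if she obtains value at most $\delta^2$. The negligible blockers obtain at most $k\delta$ in total. If blocker $t$, with parameters $(\ell,\pi,x,6)$, is negligible, then her utility is at most $\delta^2$. By (a) and (c), this implies $x(\pi D_tu^6-F_\ell(u))\le\delta^2+o(1)$. Recall that $x\ge1/3$. So if all blockers of level $\pi_s$ are negligible, then after any agent $t$ from the last of them onwards,
\begin{equation}\label{eq:cert}
F_\ell(u)\ \ge\ \pi_s\,D_t\,u^6-4\delta^2\qquad\text{for all $\ell$ and all admissible $u$.}
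\end{equation}
By \eqref{eq:floor}, this also holds for $\pi_0=\rho c$ after the cleaners.

\medskip\noindent\emph{Case 1: All blockers are negligible.} Let $D$ be the value of $D_t$ after the last blocker. Then $W\le c(1-D)+O(\delta)$. Let $u$ be admissible and $w=\prod_\ell u_\ell$. By \eqref{eq:cert} for level $3c$, AM-GM and \eqref{eq:Dw},
\[ \sum_\ell F_\ell(u_\ell)\ \ge\ 3ck\,D\,w^{6/k}-O(\delta)\ \ge\ 3ck\,w-O(\delta). \]
From $3k\le\alpha_k\le4k-1$ we get $0\le1-3ck\le(k-1)c$. Using $w\le D$, we conclude that $U^*\le(k-1)cD+O(\delta)$, as required.

\medskip\noindent\emph{Case 2: Some blocker is not negligible.} Let $t$ be the first one. She has level $\pi=\pi_s$ and density $x$, and she buys a fraction $z$ of her region, which we may assume lies in $M_1$. Write $D:=D_{t-1}$. When she arrives, \eqref{eq:cert} holds for level $\pi_{s-1}\ge\pi-\delta$. She obtains at most
\[ \pi xz^6D+o(1)\ \le\ cz^6D+o(1), \]
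so $zD\ge\delta^2$ for large $K$. Her price does not exceed her value, so (a) and \eqref{eq:floor} give $\rho cDz\le\pi z^6D+o(1)$. Dividing by $\pi zD$ and using $\pi x \le c$ yields
\begin{equation}\label{eq:z}
z^5\ \ge\ \rho c/\pi-o(1)\ \ge\ \rho x-o(1).
\end{equation}

\emph{Later blockers obtain almost nothing.} We claim that
\begin{equation}\label{eq:block}
3c\,(1-\rho xz)/\pi\ \le\ 0.99\qquad\text{for large $K$.}
\end{equation}
If $\pi\ge c$, then $c/\pi=x$. With $y=\rho x$, inequality \eqref{eq:z} bounds the left-hand side by $\frac3\rho\,y(1-y^{6/5})+o(1)$. The maximum of $y(1-y^{6/5})$ on $[0,1]$ is $\frac6{11}(\frac5{11})^{5/6}<0.2832$, and $3\cdot0.2832/0.86<0.988$. If $\pi<c$, then $x=1$, $z\ge\rho-o(1)$ and $\pi\ge\rho c$. The left-hand side is then at most $3(1-\rho^2)/\rho+o(1)$, which is below $0.91$ for large $K$. This proves \eqref{eq:block}.

Suppose a later blocker of density $x'$ buys a fraction $u$ of her region, and put $B=\pi Dx'u^6$. Her level is at most $3c$, and her sensor factor is at most $(1-\rho xz)D+o(1)$. By \eqref{eq:block}, her value is at most $0.99B+o(1)$. By \eqref{eq:cert}, she pays at least $0.995B-4\delta^2-o(1)$, provided $\delta$ is small. Hence $B=O(\delta^2)$, and all later blockers together obtain $O(\delta)$. Since $D\le D_k$, we arrive at
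\begin{equation}\label{eq:W}
W\ \le\ c(1-D)+cz^6D+O(\delta).
\end{equation}

\emph{Little utility is left.} We bound $U$ after agent $t$ by means of (b). Let $u$ be admissible before her purchase, and let $w=\prod_\ell u_\ell$. The first coordinate becomes
\[ u_1-x\min\{u_1,z\}=(1-x)u_1+x(u_1-z)^+\ \le\ (1-x)u_1+x(1-z)u_1 . \]
So the product of the coordinates becomes at most $(1-x)w+x(1-z)w$. Up to $O(\delta)$, the cost is at least
\begin{align*}
(1-x)F_1(u_1)+\sum_{\ell\ge2}F_\ell(u_\ell)\ &\ge\ \pi D\Big((1-x)u_1^6+\sum_{\ell\ge2}u_\ell^6\Big)-O(\delta)\\
&\ge\ \pi(k-x)\,D\,w^{6/(k-x)}-O(\delta)\\
&\ge\ \pi(k-x)\,w-O(\delta).
\end{align*}
The first step is \eqref{eq:cert}. The second is weighted AM-GM together with $u_1^{1-x}\ge u_1$. The third uses \eqref{eq:Dw} and $\frac dk+\frac6{k-1}\le1$. Next, we have $\pi(k-x)\ge1-x$. This is trivial if $x=1$, and otherwise it is \eqref{eq:c} with $\pi=c/x$. Therefore
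\[ U^*\ \le\ x(1-z)D+O(\delta). \]
By \eqref{eq:z}, we have $1-z^6\ge6z^5(1-z)\ge5x(1-z)-o(1)$. Since $5(k-1)c\ge1$, it follows that $U^*/(k-1)\le c(1-z^6)D+O(\delta)$. Adding this to \eqref{eq:W} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:copies}]
Let $\gamma:=(1-\delta)^{-(k-1)}$ and consider the potential
\[ \Psi:=\max_{u\text{ admissible}}\ \Big(\gamma\prod_\ell u_\ell-\sum_\ell F_\ell(u_\ell)\Big)\ \ge\ 0 . \]
When the first copy arrives, $\Psi\le U^*+\gamma-1=U^*+O(\delta)$.

Suppose a copy buys fractions $z=(z_1,\dots,z_k)$ of her regions, and let $P=\prod_\ell z_\ell$. She obtains value $\delta P$. By (a), the vector $z$ maximizes $f(u):=\prod_\ell u_\ell-\sum_\ell F_\ell(u_\ell)$ up to $o(1)$. By (b), the new potential is, up to $o(1)$, at most the maximum over the previously admissible $u$ of
\[
\tilde f(u):=\gamma\prod_\ell\big(u_\ell-\delta\min\{u_\ell,z_\ell\}\big)-\sum_\ell\big(F_\ell(u_\ell)-\delta F_\ell(\min\{u_\ell,z_\ell\})\big).
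\]
The function $\tilde f$ is supermodular, being a product of non-negative increasing functions of single coordinates minus a separable function. For $u\le z$, it equals $(1-\delta)f(u)$. With $\vee$ and $\wedge$ denoting coordinatewise maximum and minimum, every $u$ thus satisfies
\[ \tilde f(u)\ \le\ \tilde f(u\vee z)+\tilde f(u\wedge z)-\tilde f(z)\ \le\ \tilde f(u\vee z)+o(1). \]
So it suffices to consider $u\ge z$. In this range, $\prod_\ell u_\ell-\prod_\ell(u_\ell-\delta z_\ell)$ is non-decreasing in $u$, and hence at least $(1-(1-\delta)^k)P$. Also, $\sum_\ell F_\ell(z_\ell)\le P+o(1)$. We obtain
\[
\tilde f(u)\ \le\ \Psi-\gamma\big(1-(1-\delta)^k\big)P+\delta P+o(1)\ =\ \Psi-(\gamma-1)P+o(1).
\]
As $\gamma-1\ge(k-1)\delta$, each copy lowers $\Psi$ by at least $k-1$ times her value, up to $o(1)$. The copies therefore obtain at most $U^*/(k-1)+O(\delta)$ in total.

For small $\delta$ this total is below $1$, so one of the $\delta^{-3}$ copies has $P\le\delta^2$. From her arrival on, $U\le\delta^2+o(1)$. The last agent buys only cheap items, because her marginal values are at most $1/N$. If the product of her fractions is $w$, she pays at least $w-U$ for a value of $(1-\delta)w$. Hence $w\le U/\delta=O(\delta)$.
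\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
On the event of Lemma~\ref{lem:sampling}, Lemmas~\ref{lem:probes} and~\ref{lem:copies} bound the welfare by $c+O(\delta)$. Otherwise, the welfare is at most $n$. So for large $K$, every price vector has expected welfare at most $c+O(\delta)$, whereas $\OPT\ge1-\delta$. It remains to choose $\delta$ small enough.
\end{proof}

\section{Future Research}

The optimal ratio of online algorithms now lies between $k^k/(k-1)^{k-1}$ and $ek$, and it would be interesting to find its exact value. For $k=2$, the remaining range is from $4$ to $2e$.

For static and anonymous item prices and $2\le k\le49$, the ratio lies between $k^k/(k-1)^{k-1}$ and $\alpha_k$. Our blockers divide the $k$ positions of a hyperedge between their region and their sensors, which is why we need $k$ to be large. Can the same positions serve both purposes? Finally, we leave open whether dynamic \emph{item} prices suffice for the ratio $ek$.

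\appendix

\section{Proof of Lemma~\ref{lem:framework}}\label{app:framework}

\begin{proof}
\emph{Welfare.} Condition on $(v_i,S_i)$. Agent $i$ receives all of a set $X\subseteq S_i$ whenever $\xi_i\le\min_{j\in X}\beta_{ij}$ and $X$ survives until $i$. These two events are independent of each other and of $(v_i,S_i)$. By \eqref{eq:goal}, her conditional expected value is at least $\frac1\alpha\sum_{X\subseteq S_i}w_i^{S_i}(X)=\frac1\alpha v_i(S_i)$. Taking expectations and summing over $i$ gives the ratio $\alpha$.

\emph{Prices.} Let $\Phi_i(R)$ be the expected welfare that the rule obtains from agents $i,\dots,n$ if $R$ is the set of unsold items when $i$ arrives. Then $\Phi_{n+1}=0$ and
\[ \Phi_i(R)=\Ex{v_i(Q_i\cap R)+\Phi_{i+1}(R\setminus Q_i)}. \]
The requests do not depend on $R$, so each $\Phi_i$ is monotone. We offer agent $i$ every bundle $A\subseteq R$ at the price $\Phi_{i+1}(R)-\Phi_{i+1}(R\setminus A)\ge0$. She then buys a bundle $A_i$ that maximizes $v_i(A)+\Phi_{i+1}(R\setminus A)$. Comparing with $A=Q_i\cap R$ gives
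\[ \Ex{v_i(A_i)+\Phi_{i+1}(R\setminus A_i)}\ \ge\ \Phi_i(R). \]
By backward induction, the mechanism has expected welfare at least $\Phi_1(M)$, which is the expected welfare of the rule.
\end{proof}

\section{Proof of Lemma~\ref{lem:sampling}}\label{app:sampling}

\begin{proof}
When agent $t$ arrives, list the unsold items of each part by increasing price, breaking ties in a fixed way. Her regions and sensors are independent of these lists, and each has size at least $K^2$. Let $Z\subseteq M_\ell$ be one of them, and let $L$ be a prefix of the list of $M_\ell$. Hoeffding's inequality for sampling without replacement \cite{Hoeffding63} gives
\begin{equation}\label{eq:rep}
\big|\,[L:Z]-|L|/N\,\big|\ \le\ K^{-1/2}
\end{equation}
except with probability $2e^{-2K}$. The number of agents, sets and prefixes is polynomial in $K$. So with probability $1-o(1)$, inequality \eqref{eq:rep} holds for all of them.

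Let $Z$ be a region of density $x$, and let $L$ be a prefix consisting of cheap items. The price of $L\cap Z$ is $\int_0^{1/N}|\{j\in L\cap Z:p_j>\tau\}|\,d\tau$. Each set $\{j\in L:p_j>\tau\}$ is a difference of two prefixes. By \eqref{eq:rep}, the price of $L\cap Z$ is therefore $xF_\ell(|L|/N)+o(1)$.

\emph{Parts (a) and (b).} The first statement of (a) follows by buying $L\cap Z$ for a prefix $L$ of length about $uN$.

An agent's sensors contain at most $kK^{2t}=o(N)$ items. Any other item of a region has marginal value at most $1/N$. This is clear for copies, and for probes the marginal value is at most $q\pi/N\le18c/N\le1/N$. Her valuation is also symmetric in these items. So among them she buys only cheap ones, and she buys the cheapest ones first. Exchanging items of equal price affects neither her payment nor $F_\ell$ nor $r^t$. Up to such exchanges and up to $o(N)$ items, her purchase from $Z$ is thus $L\cap Z$ for a cheap prefix $L$. By \eqref{eq:rep}, we have $|L|/N=z+o(1)$. This proves the rest of (a).

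After $L\cap Z$ is removed, the cheapest sets of each size have the form $L'\setminus(L\cap Z)$ for a prefix $L'$. With $u=|L'|/N$, their size and price are as stated in (b). Any further items that she takes can only shrink the admissible range and increase the costs.

\emph{Part (c).} A probe pays at most $1$. Hence she buys at most $K^{2t-1}$ items priced above $K^{-2t+1}$, which is a $1/K$ fraction of a sensor. The unsold items of $M_h$ priced at most $K^{-2t+1}$ form a prefix of length $r_h^{t-1}N$. By \eqref{eq:rep}, her sensor factor is at most $D_{t-1}+o(1)$.

Conversely, all unsold sensor items priced at most $K^{-2t-1}$ cost at most $k/K$ together. By \eqref{eq:rep}, they make up at least a fraction $r^t_h-o(1)$ of $Y_h$, so they yield a sensor factor of at least $D_t-o(1)$.

Finally, she buys at least $xzN-o(N)$ cheap items of $M_\ell$, and all of them were counted in $r^{t-1}_\ell$. Hence $r^t_\ell\le r^{t-1}_\ell-xz+o(1)$, and no other coordinate increases. The last statement follows from \eqref{eq:D}.
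\end{proof}

\end{document}
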